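# A short proof of switching reconstruction for balanced signed graphs with non-negative net-degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavaleri, Donno and Spessato proved that a connected balanced signed graph on $n\ne4$ vertices with non-negative net-degrees is determined by its switching deck. We give a short proof. One counting identity, obtained from the row sums of a symmetric matrix, forces a counterexample to be a signed hexagon, which is then excluded by a rotation. Their other two main theorems follow along the way. A short extra argument removes the connectivity hypothesis.

## 1. Introduction

A *signed graph* $G$ is a finite simple graph whose edges have signs $\pm1$. Write $\sigma(u,v)$ for the sign of the edge $uv$, and put $\sigma(u,v)=0$ if there is no such edge. The *net-degree* of $v$ is $d_G(v)=\sum_u\sigma(u,v)$. We call $G$ *balanced* if every cycle has an even number of negative edges.

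The *switching* $G_v$ is obtained by negating the signs of all edges at $v$. We write $G_{vw}=(G_v)_w$, so that $G_{vw}=G_{wv}$ and $G_{vv}=G$. The *deck* of $G$ is the multiset of isomorphism classes of the $G_v$, where isomorphisms preserve signs. We call $G$ *reconstructible* if every signed graph with the same deck is isomorphic to $G$.

The only outside result we use is Harary's characterization of balance [4]: $G$ is balanced if and only if its vertex set splits into two *parts*, one possibly empty, such that the negative edges are exactly the edges between the parts. If $G$ is connected, this partition is unique.

### Known results

Stanley [8] posed the reconstruction problem in a form equivalent to the case of complete underlying graphs. He proved reconstructibility when the order $n$ is not divisible by $4$. Bondy and Mercier [1] introduced the general problem and observed that Stanley's theorem extends to it. For complete underlying graphs, Krasikov [5] gave degree conditions, and Ellingham and Royle [3] settled the regular case. Tan [10] developed a general framework that gives conditions in terms of automorphisms.

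Cavaleri, Donno and Spessato [2] recently proved the following three theorems. In each, $G$ is a signed graph on $n\ne4$ vertices.

**Theorem A.** *If the net-degrees of $G$ are all positive, all negative, or all zero, then $G$ is reconstructible.*

**Theorem B.** *If $G$ is connected and balanced, and its parts differ in size by more than two, then $G$ is reconstructible.*

**Theorem C.** *If $G$ is connected and balanced, and all its net-degrees are non-negative, then $G$ is reconstructible.*

Theorem C is the hardest, and the proof in [2] is the only one I know. Its core, [2, Lemma 4.14], consists of ten structural claims and a final edge count, and it needs Stanley's theorem to reach a parity contradiction. Two further cases handle vertices of net-degree $1$. The proof of Theorem B in [2] passes to vertex-coloured graphs and uses a descending induction on decks of $k$-fold switchings.

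Silva's thesis [7] also concerns switching reconstruction of signed graphs. I have not had access to its text, and the comparisons here are with [2].

### What is new

We prove all three theorems at full strength, never switching more than two vertices and without using Stanley's theorem. The new ingredient is identity (5) below. Its derivation proves Theorem B. In the proof of Theorem C, it shows that a counterexample has exactly two vertices of net-degree $2$. This replaces Claims 4–10 and the final count of [2, Lemma 4.14]. Net-degree $1$ needs no separate treatment there.

The three proofs occupy Sections 2–4. Section 5, which they do not need, proves the following strengthening.

**Theorem D.** *Every balanced signed graph on $n\neq4$ vertices with non-negative net-degrees is reconstructible, whether or not it is connected.*

### Credit for the ingredients

Partners and their degree relation are due to Krasikov [5], and appear in signed form in [2]. The transposition in Lemma 2, the reconstructibility of the part sizes, the fact that vertices of positive net-degree lie in the larger part, and statement (7) also appear in [2]. All are proved below.

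The count in Lemma 3 is in the tradition of the balance equations of Krasikov and Roditty [6] and the Alon–Coppersmith argument (see [1]). The subtraction in it is modelled on the commutation relation for the up and down operators of the Boolean lattice [9, Chapter 4].

## 2. Partners and Theorem A

Throughout, $G$ and $H$ are **non-isomorphic signed graphs on $n\ne4$ vertices with the same deck**, and $\sigma$ gives the signs in $G$. Label both vertex sets by one set $V$ so that
$$G_v\cong H_v\qquad\text{for every }v\in V.$$
The underlying graphs are isomorphic, though they need not be equal. If $G$ is connected or balanced, then so is $H$, since switching preserves both properties. A *pair* always consists of two distinct vertices.

The isomorphic signed graphs $G_v$ and $H_v$ have the same deck. Thus, for every $v$,
$$(G_{vw})_{w\in V}\ \text{ and }\ (H_{vw})_{w\in V}\ \text{ agree as multisets of isomorphism classes.}\tag{1}$$
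The second list contains $H_{vv}=H$. So for each $v$ we can fix a *partner* $v^*$ with
$$G_{vv^*}\cong H.$$
Here $v^*\ne v$, because $G\not\cong H$.

For any pair $\{a,b\}$, the definition of switching gives
$$d_{G_{ab}}(t)=d_G(t)-2\sigma(a,t)-2\sigma(b,t)\qquad(t\notin\{a,b\}).\tag{2}$$

**Lemma 1.** *We have $d_G=d_H$. Writing $d$ for this function,*
$$d(v)+d(v^*)=2\sigma(v,v^*)\qquad\text{for every }v.$$

*Proof.* Let $e(G)=\frac12\sum_vd_G(v)$ be the sum of the edge signs. Then $e(G_v)=e(G)-2d_G(v)$, so $\sum_ve(G_v)=(n-4)e(G)$. The same holds for $H$. Since $n\ne4$, we get $e(G)=e(H)$, and then $d_G(v)=d_H(v)$ for all $v$. Finally,
$$e(G)=e(H)=e(G_{vv^*})=e(G)-2d(v)-2\bigl(d(v^*)-2\sigma(v,v^*)\bigr).\qquad\square$$

**Lemma 2.** *If $d\ge0$, then the maximum of $d$ is $2$, and $d(v^*)=0$ whenever $d(v)=2$.*

*Proof.* By Lemma 1, $d(v)+d(v^*)\le2$ for all $v$. So we need only exclude the case in which all net-degrees lie in $\{0,1\}$.

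In that case take any $v$. The net-degrees of $G_{vv^*}\cong H$ also lie in $\{0,1\}$, so (2) forces $\sigma(v,t)=-\sigma(v^*,t)$ for all $t\notin\{v,v^*\}$. The transposition of $v$ and $v^*$ is then an isomorphism from $G$ to $G_{vv^*}\cong H$, a contradiction. $\square$

**Proof of Theorem A.** By Lemma 2, a non-reconstructible $G$ with $d\ge0$ has both a vertex of net-degree $2$ and a vertex of net-degree $0$. This settles the positive and zero cases. The negative case follows by negating all signs. $\square$

## 3. The counting identity and Theorem B

In Sections 3 and 4, $G$ is connected and balanced, with parts $A,B$, where $|A|\ge|B|$. Its *gap*
$$\delta=\delta(G)=|A|-|B|$$
is an isomorphism invariant.

Switching at a vertex moves that vertex to the other part. So switching $k$ distinct vertices of $A$ changes the gap to $|\delta-2k|$, and switching $k$ distinct vertices of $B$ changes it to $\delta+2k$. This has two consequences, valid for every connected balanced signed graph:
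$$\text{if switching a pair inside one part preserves the gap, then }\delta=2\text{ and the pair lies in }A;\tag{3}$$
$$\sum_v\delta(G_v)^2=|A|(\delta-2)^2+|B|(\delta+2)^2=(n-4)\delta^2+4n.\tag{4}$$

**Lemma 3.** *We have $\delta(H)=\delta$. If $\delta>0$, then $\delta=2$, the larger part of $H$ is also $A$, and*
$$\#\bigl\{\text{pairs }\{a,b\}\subseteq A: H_{ab}\cong G\bigr\}\;=\;1+\#\bigl\{\text{pairs }\{a,b\}\subseteq A: G_{ab}\cong G\bigr\}.\tag{5}$$

*Proof.* The first assertion follows from (4), as $n\ne4$. Suppose $\delta>0$. Then $B=\{v:\delta(G_v)=\delta+2\}$. Since $G_v\cong H_v$, the set $B$ is also the smaller part of $H$.

For $v,w\in V$ put
$$p(v,w)=[H_{vw}\cong G]-[G_{vw}\cong G],$$
where a bracket is $1$ if the statement in it holds and $0$ otherwise. The matrix $p$ is symmetric, its diagonal entries are $-1$, and its row sums are zero by (1). By (3), applied to both $G$ and $H$, it vanishes on pairs inside $B$.

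Add the row sums indexed by $A$ and subtract those indexed by $B$. The entries between $A$ and $B$ cancel by symmetry, leaving
$$2\sum_{\text{pairs }\{a,b\}\subseteq A}p(a,b)=|A|-|B|=\delta.$$
As $\delta>0$, some pair in $A$ satisfies $H_{ab}\cong G$. So $\delta=2$ by (3) applied to $H$, and the last display becomes (5). $\square$

**Proof of Theorem B.** By Lemma 3, a non-reconstructible $G$ has gap $0$ or $2$. $\square$

## 4. Proof of Theorem C

Assume also that $d\geq0$. We derive a contradiction. Adjacency always refers to $G$.

**Step 1: neighbours inside $A$.** Suppose $d(v)>0$; such a vertex exists by Lemma 2. By Lemma 1, $vv^*$ is a positive edge, so $v$ and $v^*$ lie in the same part. Switching them preserves the gap, so (3) gives $\delta=2$ and $v,v^*\in A$. Hence $d$ vanishes on $B$, which is the smaller part of both $G$ and $H$.

Call a pair $\{a,b\}\subseteq A$ *good* if $G_{ab}$ is isomorphic to $G$ or to $H$. For a good pair, the net-degrees of $G_{ab}$ vanish on its smaller part, which is $A\setminus\{a,b\}$. So (2) gives
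$$\text{each }t\in A\setminus\{a,b\}\text{ has exactly }d(t)/2\text{ neighbours in }\{a,b\}.\tag{6}$$

Let $S=\{t\in A:d(t)=2\}$ and $Z=\{t\in A:d(t)=0\}$. The set $S$ is nonempty. For every $v\in S$, the pair $\{v,v^*\}$ is good and $v^*\in Z$. Applying (6) to this pair shows that no vertex of $A$ has net-degree $1$, so $A=S\cup Z$. It also shows that, for every $v\in S$,
$$v^*\text{ is the only neighbour of }v\text{ in }Z,\quad\text{and }v^*\text{ has no neighbour in }Z.\tag{7}$$

Now fix $v\in S$. It has at least two neighbours in $A$, so by (7) it has a neighbour $u\in S$. By (6), $u$ is not also adjacent to $v^*$. Hence $u^*\ne v^*$.

**Step 2: counting.** The left side of (5) is at least $|S|$. Indeed, $A$, $S$ and $Z$ are the same for $H$ as for $G$. So, exchanging the roles of $G$ and $H$, each $s\in S$ has a partner $z\in Z$ with $H_{sz}\cong G$, and different $s$ give different pairs.

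The right side of (5) is at most $2$. To see this, let $\{a,b\}\subseteq A$ satisfy $G_{ab}\cong G$. If $a\in S$, then (6) forces its neighbour $a^*\in Z$ to be $b$. This gives $G_{ab}\cong H$, which is false. So $a\in Z$, and likewise $b\in Z$. By (6), each of $u,v$ has a neighbour in $\{a,b\}$. By (7), the pair must therefore be $\{u^*,v^*\}$.

Since $|S|\ge2$, both bounds are attained. Thus
$$S=\{u,v\}\qquad\text{and}\qquad G_{u^*v^*}\cong G.$$

**Step 3: the hexagon.** By (7), the path $u^*\,u\,v\,v^*$ is now a component of the subgraph induced on $A$. Its vertices have net-degrees $0,2,2,0$ in $G$. So $u$ and $v$ have no neighbour in $B$, while $u^*$ and $v^*$ have exactly one each, say $x$ and $y$ respectively.

We have $x\ne y$, since otherwise $x$ would have net-degree $4$ in $G_{u^*v^*}\cong G$. By (2), $x$ and $y$ are then the two vertices of net-degree $2$ in $G_{u^*v^*}$. An isomorphism from $G$ to $G_{u^*v^*}$ therefore maps $\{u,v\}$ to $\{x,y\}$. So $x$ and $y$ are adjacent, and each has exactly two neighbours.

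Every vertex of the cycle $u\,v\,v^*\,y\,x\,u^*$ thus has exactly two neighbours. As $G$ is connected, this hexagon is all of $G$. The smaller part of $G$ is $\{y,x\}$, and the smaller part of $G_{vv^*}$ is $\{u^*,u\}$. Rotating the hexagon by two steps maps the first set to the second. Hence $G\cong G_{vv^*}\cong H$, a contradiction. $\blacksquare$

## 5. Removing connectivity: proof of Theorem D

Let $G,H$ be as in Section 2, with $G$ balanced and $d\ge0$. By Theorem C, it suffices to show that $G$ is connected.

Put $q(G)=\sum_K\delta(K)^2$, summed over the components $K$ of $G$. Applying (4) to each component gives
$$\sum_vq(G_v)=(n-4)q(G)+4n,$$
so $q(G)=q(H)$. If $d(t)>0$, then $tt^*$ is a positive edge by Lemma 1. Switching its ends preserves $q$, and hence preserves the gap of its component. By (3) that gap is $2$. The same argument applies to $H$, so
$$\text{every component of }G\text{ or }H\text{ with a vertex of positive net-degree has gap }2.\tag{8}$$

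We claim that $v$ and $v^*$ always lie in the same component of $G$. Suppose not. Then $d(v)=d(v^*)=0$ by Lemma 1. Since $G_{vv^*}\ne G$, one of these two vertices, say $a$, is not isolated. Let $K$ be its component, so that $K_a$ is a component of $G_{vv^*}\cong H$.

As $d(a)=0$, there are a positive edge $as$ and a negative edge $at$. Switching at $a$ lowers the net-degree of $s$ by $2$ and raises that of $t$ by $2$. All net-degrees in $K$ and $K_a$ are non-negative, so $s$ has positive net-degree in $K$, and $t$ has positive net-degree in $K_a$. By (8), both $K$ and $K_a$ have gap $2$. But a single switching changes a gap of $2$ to $0$ or $4$. This proves the claim.

Consequently, for **every** component $K$ of $G$, we obtain a copy of $H$ by replacing $K$ alone with a connected signed graph $K'$. Here $K'\not\cong K$, since $G\not\cong H$. So the isomorphism class of $K$ is the unique class that occurs more often among the components of $G$ than among those of $H$. Hence all components of $G$ are isomorphic. By symmetry, so are all components of $H$.

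If $G$ had a second component, then $H$ would have components isomorphic to both $K$ and $K'$, which is impossible. So $G$ is connected. $\blacksquare$

## References

1. J. A. Bondy and F. Mercier, Switching reconstruction of digraphs, *J. Graph Theory* **67** (2011), 332–348.
2. M. Cavaleri, A. Donno and S. Spessato, Switching reconstruction of signed graphs: net-degree and balance, arXiv:2611.13901 (2026).
3. M. N. Ellingham and G. F. Royle, Vertex-switching reconstruction of subgraph numbers and triangle-free graphs, *J. Combin. Theory Ser. B* **54** (1992), 167–177.
4. F. Harary, On the notion of balance of a signed graph, *Michigan Math. J.* **2** (1953–54), 143–146.
5. I. Krasikov, A note on the vertex-switching reconstruction, *Internat. J. Math. Math. Sci.* **11** (1988), 825–827.
6. I. Krasikov and Y. Roditty, Balance equations for reconstruction problems, *Arch. Math. (Basel)* **48** (1987), 458–464.
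7. A. C. Silva, *Switching reconstruction problems for signed graphs*, doctoral thesis, Universidade Federal de Minas Gerais, 2024.
8. R. P. Stanley, Reconstruction from vertex-switching, *J. Combin. Theory Ser. B* **38** (1985), 132–138.
9. R. P. Stanley, *Algebraic Combinatorics: Walks, Trees, Tableaux, and More*, Springer, 2013.
10. J. Tan, *Graph reconstruction and structure*, DPhil thesis, University of Oxford, 2023.
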